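# Shear Viscosity of a Quark Plasma with Resummed Meson Exchange Down to the Chiral Phase Transition

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the shear viscosity $\eta$ of the two-flavor Nambu–Jona-Lasinio (NJL) model in the chiral limit, at temperature $T$ and quark chemical potential $\mu$. We use the full linearized Boltzmann equation, with Fermi–Dirac statistics and all scattering diagrams of leading order in $1/N_c$. The pion-exchange divergence that was thought to obstruct this calculation is absent. We prove that $\eta$ is finite and nonzero throughout the stable symmetric phase, including the critical line. For a large cutoff $\Lambda$ we find $\eta\propto N_c^2T^3\ln^2(4\Lambda^2/T^2)$ and bound the coefficient from both sides for every $\mu/T$. At $\mu=0$ the ratio to the entropy density is $(0.105\pm0.007)N_c\ln^2(4\Lambda^2/T^2)$ for any fixed $T/T_c\ge1$. This replaces the tree-level $T^{-4}$ law. We also show that the published tree-level value of the ratio at $\mu=0$ is too large by more than a factor of two.

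## 1 Introduction

Weak-coupling calculations of the shear viscosity of QCD [1, 2] are not reliable near the chiral transition. The NJL model [3, 4] is a common substitute in that region, since it has the same pattern of chiral symmetry breaking and a systematic expansion in the inverse number of colors $N_c$. At leading order, quarks scatter by exchanging chains of quark bubbles, which represent the pions and the sigma meson.

The calculations known to us that keep this meson exchange do not invert the collision operator. Some use the relaxation time approximation [5, 6]. Others insert a quark width into the one-loop Kubo formula [7].

Doğan [8] solved the linearized Boltzmann equation numerically, but with tree-level amplitudes. He found $\eta/s\propto T^{-4}$ in the symmetric phase, where $s$ is the entropy density, and values between 1.5 and 13 times the conjectured bound $1/4\pi$ [9]. He omitted the bubble chains because $t$- and $u$-channel pion exchange appeared to diverge near the transition unless a pion width of higher order in $1/N_c$ was included. The consistent leading-order calculation was left open.

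Calculations of this kind exist for gauge theory with many flavors [10] and for the $O(N)$ model [11]. Following Ref. [10], we take as our starting point the Boltzmann equation for $2\leftrightarrow2$ scattering with resummed propagators. We do not rederive it from field theory. Our results are inequalities for the exact solution of that equation.

Our first aim is to show that the leading-order problem is well defined down to the critical line, at finite cutoff and with no added width. Our second is to determine the viscosity when $T\ll\Lambda$. We write

$$
\eta=\frac{2}{15\pi^3}\,N_c^2T^3\ell^2\,Y,\qquad \ell=\ln\frac{4\Lambda^2}{T^2}, \tag{1}
$$

and bound $Y$ from both sides as $\Lambda/T\to\infty$, for every $\mu/T$, in Eqs. (23) and (24). At $\mu=0$ this gives our main quantitative result: for any fixed $T/T_c\ge1$ and sufficiently large $\Lambda/T$,

$$
0.098\,N_c\,\ell^2<\frac{\eta}{s}<0.112\,N_c\,\ell^2 . \tag{2}
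$$

The same method corrects the tree-level value of Ref. [8].

The usual variational method bounds $\eta$ only from below. Two-sided bounds on transport coefficients go back to Jensen, Smith and Wilkins [12], and our upper bound is a form of Thomson's principle for electrical networks. The new ingredient is an explicit family of trial currents that reproduce the Fermi–Dirac source exactly.

Section 2 gives the meson propagator, Section 3 derives the bounds, and Section 4 evaluates and discusses them. The supporting estimates and integrals are in the appendices.

## 2 Two-Flavor NJL Model

In the chiral limit the Lagrangian density is

$$
\mathcal L=\bar\Psi(i\gamma^\nu\partial_\nu+\mu\gamma^0)\Psi+G\left[(\bar\Psi\Psi)^2+(\bar\Psi i\gamma_5\vec\tau\Psi)^2\right], \tag{3}
$$

with $GN_c$ fixed as $N_c\to\infty$. In the symmetric phase the quarks are massless. We write $f_\pm(p)=[e^{(p\mp\mu)/T}+1]^{-1}$ and $N=f_++f_-$. The function $N(p)$ decreases strictly from $N(0)=1$.

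The four mesons share the propagator $D=[1/2G-\Pi]^{-1}$. For $Q=(\omega+i0,\mathbf q)$ and $P=(p,\mathbf p)$, the bubble is

$$
\Pi=\frac{N_c}{4\pi^2}\int_0^{4\Lambda^2}\frac{s'\,ds'}{s'-Q^2}
-4N_c\int\frac{d^3\mathbf p}{(2\pi)^3}\frac{N(p)}{p}\left[1-\frac12\sum_\pm\frac{Q^2}{Q^2\pm2P\cdot Q}\right]. \tag{4}
$$

The vacuum term is the usual three-momentum cutoff, imposed in the rest frame of the pair. The standard parameters $\Lambda=653$ MeV and $G\Lambda^2=2.14$ [4] therefore apply. The thermal term converges and is not cut off.

The angular integration gives

$$
D^{-1}=-\frac{N_c}{4\pi^2}\,Q^2Z(Q),\qquad Z=L(Q)-\frac{m^2}{Q^2}, \tag{5}
$$

where

$$
m^2=\frac{4\pi^2}{3}(T^2-T_0^2)+4\mu^2,\qquad T_0^2=\frac{3\Lambda^2}{\pi^2}-\frac{3}{2GN_c}. \tag{6}
$$

Since $|Z|$ is even in $\omega$, we take $\omega\ge0$ and set $z_\pm=(\omega\pm q)/2$. Then

$$
\begin{aligned}
\operatorname{Re}L&=\ln\left|1-\frac{4\Lambda^2}{Q^2}\right|-\frac{H(z_+)-H(z_-)}{q},\qquad
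H(z)=\int_0^\infty dp\,N(p)\ln\left|\frac{p+z}{p-z}\right|,\\
\operatorname{Im}L&=\pi\,\theta(Q^2)\,\theta(4\Lambda^2-Q^2)-\frac{\pi}{q}\int_{|z_-|}^{z_+}dp\,N(p).
\end{aligned} \tag{7}
$$

We assume that the vacuum breaks chiral symmetry, so that $T_0^2>0$. The critical line is $m=0$, and $T_c=T_0$ at $\mu=0$. The standard parameters give $T_0=173$ MeV. The value 190 MeV in Ref. [8] results from cutting off the thermal term as well.

We call the symmetric state *stable* if its static meson susceptibility is positive, in the sense that

$$
m^2\ge0,\qquad Z(0,q)>0\ \text{ for all }q>0,\qquad \lim_{q\to0}Z(0,q)>0 . \tag{8}
$$

Appendix A shows that there is a scale $\kappa(T,\mu)$, independent of $\Lambda$, such that

$$
\operatorname{Re}L(Q)\ \ge\ \ln\frac{|Q^2|+4\Lambda^2}{|Q^2|+4\kappa^2}\qquad\text{for all }Q^2<0 . \tag{9}
$$

Thus (8) holds whenever $m^2\ge0$ and $\Lambda>\kappa$. At $\mu=0$ one may take $\kappa^2=8T^2$. The standard parameters have $\Lambda^2=14.2\,T_0^2$, so their critical point is covered.

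## 3 Details of the Calculation

We now set $T=1$. Except in the ratio $\eta/s$, the letter $s$ in this section and the appendices is the Mandelstam variable.

The incoming particles have species $a,b\in\{+,-\}$ and four-momenta $P,K$. Primes denote outgoing quantities. We use

$$
E=p+k,\qquad c=\hat{\mathbf p}\cdot\hat{\mathbf k},\qquad v=1-c,\qquad s=2pkv,\qquad g_a=f_a(1-f_a).
$$

Let $I_p$, $I_k$ and $X$ be $\sqrt{3/2}$ times the symmetric traceless parts of $\hat p_i\hat p_j$, $\hat k_i\hat k_j$ and $\hat p_i\hat k_j$. Their contractions are

$$
I_p^2=I_k^2=1,\qquad I_p\cdot I_k=P_2(c),\qquad X\cdot I_p=X\cdot I_k=c,\qquad X^2=\tfrac14(3+c^2). \tag{10}
$$

The symbol $\int_2$ means $\int p\,dp\,k\,dk$ with both directions averaged. Pairs with a given total four-momentum form a sphere in their center-of-mass frame, and $\langle\cdot\rangle_{\rm cm}$ is the average over that sphere. The symbol $\int_4$ means $\int_2$ together with this average for the outgoing pair. It is symmetric under exchange of the two pairs.

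The departure from equilibrium is described by two functions $\chi_\pm(p)$. Put $\phi=\chi_a(p)I_p+\chi_b(k)I_k$. The variational form of the Boltzmann equation [1, 8], with $4N_c$ states per species and two-body phase space $1/8\pi$, is

$$
\eta=\frac{4096\pi N_c^2}{15}\sup_\chi\frac{S[\chi]^2}{C[\chi]},\qquad
S=\sum_a\int_0^\infty dp\,p^3g_a\chi_a,\qquad
C=\sum_{ab}\int_4\mathcal K_{ab}\,W\,|\phi-\phi'|^2 . \tag{11}
$$

The supremum runs over smooth functions of polynomial growth. The kernels are $\mathcal K_{\pm\pm}=|\mathcal M_{qq}|^2$ and $\mathcal K_{\pm\mp}=2|\mathcal M_{q\bar q}|^2$. By detailed balance the statistical weight is

$$
W=f_a(p)f_b(k)[1-f_a(p')][1-f_b(k')]=\sqrt{ww'},\qquad w=g_a(p)g_b(k).
$$

Consequently

$$
W\le\frac{w+w'}{2},\qquad \frac1W\le\frac12\left(\frac1w+\frac1{w'}\right). \tag{12}
$$

*Matrix elements.* Each of the four mesons exchanged in the $t$ channel contributes $(4N_ct)^2|D|^2$ to the summed square. By (5) their total is

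$$
64N_c^2\,t^2|D|^2=\frac{1024\pi^4}{|Z|^2}. \tag{13}
$$

The spin trace cancels the massless pole exactly. This is why no divergence appears at $m=0$. It agrees with the known $1/s$ behavior of the critical quark–antiquark cross section [13].

Interference between channels involves a single color trace and is suppressed by $1/N_c$. At tree level, where $D=2G$, its Dirac trace is $-2tu$. The flavor and $\gamma_5$ factors for $\sigma\sigma$, $\sigma\pi$, $\pi\sigma$ and $\pi\pi$ are $2,-6,-6,-6$. The interference term is therefore $-2(2G)^2N_c(-16)(-2tu)=-256G^2N_c\,tu$. Table 1 collects the results.

| Process | Leading order in $1/N_c$ | Tree level |
|---|---|---|
| $qq$, $\bar q\bar q$ | $1024\pi^4\left(\lvert Z_t\rvert^{-2}+\lvert Z_u\rvert^{-2}\right)$ | $256G^2N_c^2\,(t^2+u^2-\epsilon\,tu)$ |
| $q\bar q$ | $1024\pi^4\left(\lvert Z_t\rvert^{-2}+\lvert Z_s\rvert^{-2}\right)$ | $256G^2N_c^2\,(t^2+s^2-\epsilon\,ts)$ |

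**Table 1.** Squared amplitudes, summed over spin, flavor and color. The subscript on $Z$ labels the channel. The color trace gives $\epsilon=1/N_c$, whereas Ref. [8] uses $\epsilon=1$.

*Lower bounds.* Any trial function in (11) bounds $\eta$ from below. For $\chi_\pm=p^2$ we have $\phi-\phi'=\Theta-\Theta'$, where

$$
\Theta=\tfrac13\left(p^2I_p+k^2I_k-4pkX\right),\qquad\langle\Theta\rangle_{\rm cm}=0 .
$$

The average of $|\Theta-\Theta'|^2$ over all angles at fixed $p$ and $k$ is (Appendix A)

$$
\Omega(p,k)=\tfrac2{15}(p^4+k^4)+\tfrac13(p^3k+pk^3)+\tfrac83p^2k^2 . \tag{14}
$$

*Upper bounds.* We call a set of tensors $j_{ab}(\mathbf p,\mathbf k)$ a *current* if

$$
\langle j_{ab}\rangle_{\rm cm}=0,\qquad \sum_{ab}\int_2 j_{ab}\cdot\phi=S[\chi]\quad\text{for all }\chi . \tag{15}
$$

For a current, $\sum_{ab}\int_4(j_{ab}-j'_{ab})\cdot(\phi-\phi')=2S$. The Cauchy–Schwarz inequality then gives

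$$
\sup_\chi\frac{S^2}{C}\le\frac14\sum_{ab}\int_4\frac{|j_{ab}-j'_{ab}|^2}{\mathcal K_{ab}W}. \tag{16}
$$

To construct currents we use the tensor $\Phi^{\alpha\beta}=P^\alpha K^\beta+K^\alpha P^\beta-(P\cdot K)g^{\alpha\beta}$, familiar from the relativistic Landau collision term. In the center-of-mass frame it is $s/2$ times the projector tangent to the sphere. In the plasma frame,

$$
\Phi^{00}=pk(1+c),\qquad\Phi^{0i}=pk(\hat p^i+\hat k^i),\qquad\Phi^{ij}=pk(\hat p^i\hat k^j+\hat k^i\hat p^j+v\,\delta^{ij}).
$$

For a field with covariant components $A_\alpha=(A_0,\mathbf A)$, define

$$
j[A]=A_\alpha(P-K)^\alpha-\tfrac12\Phi^{\alpha\beta}(\partial_P-\partial_K)_\beta A_\alpha . \tag{17}
$$

On the unit sphere with normal $\mathbf n$, this equals $\tfrac12\sqrt s\,(2\,\mathbf n\cdot\mathbf A-\operatorname{div}_{\rm sphere}\mathbf A)$, with $\mathbf A$ taken in the center-of-mass frame. Its average vanishes by the divergence theorem. Applying the same fact to $\phi A$, we obtain

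$$
\langle j[A]\rangle_{\rm cm}=0,\qquad
\langle j[A]\,\phi\rangle_{\rm cm}=\tfrac12\left\langle\Phi^{\alpha\beta}A_\alpha(\partial_P-\partial_K)_\beta\phi\right\rangle_{\rm cm}. \tag{18}
$$

We treat one tensor component at a time. Then $I_p=\hat{\mathbf p}\cdot\sigma\hat{\mathbf p}$ and $X=\hat{\mathbf p}\cdot\sigma\hat{\mathbf k}$ for a constant symmetric traceless matrix $\sigma$. Take $A_0=0$ and $\mathbf A=F(p,k)\rho(v)\,\sigma\mathbf p$. Equation (17) becomes

$$
j_F=F\rho\,(p^2I_p-2pkX)-\frac p2(I_p+X)\left[pk\,\rho\,(\partial_p-\partial_k)F+(p-k)F\,v\frac{d\rho}{dv}\right]. \tag{19}
$$

By (18),

$$
\int_2 j_F\,\phi=\frac12\int_2p^2k\,F\rho\;\mathbf u\cdot(\nabla_{\mathbf p}-\nabla_{\mathbf k})\phi,\qquad
\mathbf u=X\hat{\mathbf p}+I_p\hat{\mathbf k}+v\,\sigma\hat{\mathbf p}.
$$

Suppose that $\int_0^2(\rho-1)v^n\,dv=0$ for $n=0,1,2$. Since $\mathbf u$ is at most quadratic in each direction, $\rho$ then drops out of its average over either direction. The average of $\mathbf u$ over $\hat{\mathbf p}$ is zero, which removes the $\nabla_{\mathbf k}$ term. Its average over $\hat{\mathbf k}$ is $\sigma\hat{\mathbf p}$. Integrating by parts in $\mathbf p$ and summing over components gives

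$$
\int_2 j_F\cdot\phi=-\frac12\int_0^\infty dp\,p^3\chi_a(p)\,\frac{d}{dp}\int_0^\infty dk\,k^2F(p,k).
$$

Because $g_a=-df_a/dp$, the tensors $j_{ab}=\tfrac12[j_{F_{ab}}(\mathbf p,\mathbf k)+j_{F_{ba}}(\mathbf k,\mathbf p)]$ form a current whenever

$$
\sum_b\int_0^\infty dk\,k^2F_{ab}(p,k)=2f_a(p). \tag{20}
$$

A simple solution is $\rho=1$ and $F_{ab}=h_{ab}(E)$. Here $h_{ab}=h_{ba}$ are any smooth functions with $\sum_bh_{ab}=d^2g_a/dE^2$ which, together with their derivatives, are $O(e^{-E})$. This gives $j_{ab}=\tfrac32h_{ab}\Theta$.

When $m>0$ the amplitudes vanish as $s\to0$, so we need a version of this current that vanishes there too. Let $\vartheta$ be a smooth step, equal to 0 below 1 and to 1 above 2. Let $\beta$ be a smooth bump in $(1,2)$ with $\int k^2\beta\,dk=1$. For small $\delta$ set

$$
F^\delta_{ab}=h_{ab}(E)\,\vartheta(k/\delta)+\beta(k)\int_0^\infty dx\,x^2[1-\vartheta(x/\delta)]\,h_{ab}(p+x).
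$$

This still satisfies (20). Take $\rho^\delta$ to be $\vartheta(v/\delta)$ plus three fixed bumps in $(1,2)$, with $O(\delta)$ coefficients chosen to restore the three moments.

By (19), $|j_{F^\delta}|\le{\rm const}\times p(1+E)^2e^{-E}$ uniformly in $\delta$. The resulting current $j^\delta_{ab}$ tends to $\tfrac32h_{ab}\Theta$ almost everywhere as $\delta\to0$. On the support of $j_{F^\delta}$ we have $s\ge2\delta^2p$, so

$$
|j^\delta_{ab}|\le c_\delta\,s\,(1+E)^2e^{-E}. \tag{21}
$$

*Finite cutoff.* Assume (8). Appendix A shows that $1/|Z|\le{\rm const}\times(1+E)^3/E$ in all three channels. Since $W=O(e^{-E})$ and $\Theta=O(E^2)$, the integral $C[p^2]$ converges. Hence $\eta>0$.

Every $\mathcal K_{ab}$ contains a channel with $s/2\le|Q^2|\le s$. In that channel $|Z|$ is at most $2m^2/s$ plus logarithms, by (A3). With (21) and $1/W=O(e^E)$, the right side of (16) converges. Hence $\eta<\infty$.

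Both estimates are uniform as a stable point of the critical line is approached from the symmetric side. The leading-order viscosity therefore neither vanishes nor diverges at the transition.

*Large cutoff.* Now let $\Lambda\to\infty$ at fixed $\mu$ and $m$. At fixed momenta, $\ell^2\mathcal K_{ab}\to2048\pi^4d_{ab}$, where $d_{\pm\pm}=1$ and $d_{\pm\mp}=2$. For $m>0$ the $s$ channel also has a narrow resonance at $s\simeq m^2/\ell$, which contributes at the same order. Appendix A shows that

$$
\frac{\ell^2\,C[p^2]}{2048\pi^4}\longrightarrow\sum_{ab}d_{ab}\int_4W|\Theta-\Theta'|^2
+m^2\min_{\varphi}\int_0^\infty dp\,dk\,\frac{f_+(p)f_-(k)}{1-e^{-E}}\left[p^2+k^2-\varphi(E)\right]^2 . \tag{22}
$$

We bound the first term by (12) and (14). In the second we choose $\varphi=2E^2/3$ and use

$$
\frac{f_+f_-}{1-e^{-E}}\le f_+f_-+\frac{e^{-E}}{e^E-1}.
$$

All remaining integrals are standard. Define

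$$
\lambda_n^\pm=\frac1{n!}\int_0^\infty dp\,p^ng_\pm=-{\rm Li}_n(-e^{\pm\mu}),\qquad
\lambda^{ab}_{ij}=\tfrac12(\lambda^a_i\lambda^b_j+\lambda^a_j\lambda^b_i).
$$

Since $S[p^2]=120(\lambda_5^++\lambda_5^-)$, the coefficient in (1) satisfies

$$
\liminf_{\Lambda\to\infty}Y\ \ge\ \frac{14400\,(\lambda_5^++\lambda_5^-)^2}
{32\sum_{ab}d_{ab}\left(\lambda^{ab}_{15}+\lambda^{ab}_{24}+3\lambda^{ab}_{33}\right)+\frac83m^2\left(2\lambda^{+-}_{15}-4\lambda^{+-}_{24}+3\lambda^{+-}_{33}+\zeta(6)-1\right)} . \tag{23}
$$

For the upper bound we insert $j^\delta$ in (16). Equations (21) and (A3) allow the limit $\Lambda\to\infty$ under the integral. Dominated convergence then allows $\delta\to0$. Using (12) and (14) once more, we find

$$
\limsup_{\Lambda\to\infty}Y\ \le\ \frac9{16}\sum_{ab}\frac1{d_{ab}}\int_0^\infty dp\,dk\;\frac{pk\,\Omega(p,k)\,h_{ab}(p+k)^2}{g_a(p)\,g_b(k)} . \tag{24}
$$

The right side is finite for every $\mu$ and independent of $m$.

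As a check, take classical statistics and $m=\mu=0$, with $h_{ab}=d_{ab}e^{-E}/3$. Both bounds then equal 60. They must coincide, because $p^2I_p$ is an exact eigenfunction of the classical collision operator with a constant amplitude [14].

*Tree level.* Finally, consider the tree-level amplitudes at $\mu=0$, with no cutoff in the collision term. Charge conjugation lets us take $\chi_+=\chi_-=\chi$. After symmetrizing in $t$ and $u$, Table 1 gives

$$
\sum_{ab}\mathcal K_{ab}=1024\,G^2N_c^2\,(1+\epsilon/4)(s^2+t^2+u^2).
$$

Equation (11) becomes

$$
\Big(1+\frac\epsilon4\Big)\eta G^2=\frac{16\pi}{15}\sup_\chi\frac{S_0^2}{C_0},\qquad
S_0=\int_0^\infty dp\,p^3g\chi,\qquad
C_0=\int_4 s^2\,\frac{3+\cos^2\theta}{2}\,W|\phi-\phi'|^2, \tag{25}
$$

where $\theta$ is the center-of-mass scattering angle.

The kernel $3+\cos^2\theta$ is positive semidefinite on the sphere, and $W$ factorizes. Dropping the cross term $-2\phi\cdot\phi'$ therefore cannot decrease $C_0$. Neither can dropping the Pauli factors. For $\chi=1$ this gives

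$$
S_0=\tfrac92\zeta(3),\qquad C_0\le\frac{10}3\int_2s^2f(p)f(k)(1+3c^2)=\frac{352}9\left(\frac{7\pi^4}{120}\right)^2 . \tag{26}
$$

In the other direction, dropping $\cos^2\theta$ gives, for every $\chi$,

$$
C_0\ge3\int_2s^2B\,f(p)f(k)\,|\phi-\bar\phi|^2 .
$$

Here $\bar\phi$ is the mean of $\phi$ on the sphere with weight $f(p)f(k)$, and $B=\langle[1-f(p)][1-f(k)]\rangle_{\rm cm}$. Appendix B constructs from (17) a tensor $j$ with zero mean on each sphere that satisfies

$$
\int_2j\cdot\phi=\frac{4224}5S_0,\qquad U\equiv\int_2\frac{|j|^2}{s^2Bf(p)f(k)}<83420 . \tag{27}
$$

The Cauchy–Schwarz inequality gives $S_0^2/C_0\le U/[3(4224/5)^2]$. Combining this with (26) and restoring $T$,

$$
0.077<\Big(1+\frac\epsilon4\Big)\,\eta\,G^2T<0.131\qquad(\mu=0). \tag{28}
$$

## 4 Results & Discussion

We first evaluate the large-cutoff bounds at $\mu=0$. Equation (23) gives

$$
\liminf Y\ge\frac{54432}{747.09+1.834\,m^2/T^2}.
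$$

By (6), $m^2/T^2<4\pi^2/3$ at every temperature. The bound is therefore 72.8 at $T_c$ and never falls below 70.5.

In (24) we choose $h_{ab}=\tfrac13d_{ab}\,d^2g/dE^2$. With $x=e^{-E}$ we have $d^2g/dE^2=x(1-4x+x^2)/(1+x)^4$. Dropping the denominator increases the integral and turns it into a finite sum:

$$
\limsup Y\le12\sum_{n=1}^5r_n\left(b_2b_6+b_3b_5+3b_4^2\right)<79.4 .
$$

Here $r_n=(1,-8,18,-8,1)$ and $b_i=n^{-i}+2(n+1)^{-i}+(n+2)^{-i}$. The five terms are $83.005$, $-4.179$, $0.527$, $-0.030$ and $0.001$.

At leading order in $1/N_c$ the entropy density is that of free quarks,

$$
s=2N_c\left(\frac{7\pi^2T^3}{45}+\frac{\mu^2T}{3}\right).
$$

Inserting $70.5<Y<79.4$ into (1) then gives Eq. (2).

The tree-level $T^{-4}$ law thus does not survive resummation in this regime. If the symmetry is restored at $T\ll\Lambda$, the bubble at zero momentum nearly cancels $1/2G$, and an expansion in $G$ fails. The model behaves as a Yukawa theory with a logarithmically small coupling, as is known for four-fermion theories near criticality [15]. The constant $G$ enters the leading term only through $m^2$. Its effect on $Y$ at $\mu=0$ is less than 13% over the whole range $T/T_c\ge1$.

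At $\mu=T$, Eq. (23) gives

$$
\liminf Y\ge\frac{121457}{1182.6+1.748\,m^2/T^2}>100.1,
$$

where we used $m^2/T^2<4+4\pi^2/3$. Hence $\eta/s>0.115\,N_c\ell^2$, which exceeds the upper limit in (2). So $\eta/s$ is larger at $\mu=T$ than at $\mu=0$. This ordering was seen numerically at tree level in Ref. [8].

We next compare (28) with the numbers in that paper. Take $N_c=3$, $T=300$ MeV and $\mu=0$, so that $GT^2=0.452$ and $s=9.21\,T^3$. Reference [8] reports $\eta/s\approx0.13$ at this point of its $T^{-4}$ curve. With its own amplitudes, $\epsilon=1$, Eq. (28) requires $\eta/s<0.056$. With the correct color factor, $\epsilon=1/3$,

$$
0.47<4\pi\,\eta/s<0.81\qquad(\text{tree level},\ T=300\text{ MeV},\ \mu=0).
$$

The tree-level ratio therefore does not stay above $1/4\pi$. It crosses that value between 249 and 285 MeV.

The discrepancy may come from the entropy density, for which Ref. [8] gives no formula. That paper converts the QCD value $\eta=150\,T^3/g^4$ at $\alpha_s=0.3$ into $\eta/s=2.60$. This implies $s=4.06\,T^3$, one quarter of the ideal two-flavor quark–gluon value. We have not confirmed that this is the cause.

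In summary, resummed meson exchange gives a finite, nonzero shear viscosity down to the critical line without any higher-order width. At large cutoff and $\mu=0$, the bounds fix its leading term to about $\pm6\%$.

Three limitations remain.

- The limit $N_c\to\infty$ is taken first, so critical fluctuations beyond mean-field theory are not included.
- Equation (2) is asymptotic. Finiteness holds at the standard value $\Lambda/T_c\approx3.8$, but the leading logarithm should not be trusted quantitatively there. A precise value requires a numerical solution of (11).
- The bounds assume massless quarks. Below $T_c$ the pole cancellation (13) persists for a constituent mass $M$. The inverse pion and sigma propagators are $Q^2$ and $Q^2-4M^2$ times a common loop function [4], and the spin traces supply exactly the same factors. We have not extended the bounds to that phase.

## A Integration Variables and Limits

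At fixed total momentum $(E,\mathbf q)$, the energy $p$ is uniformly distributed on $[z_-,z_+]$, with $z_\pm=(E\pm q)/2$. Hence

$$
\int_2(\cdots)=\frac14\int_0^\infty dE\int_0^{E^2}ds\;q\,\langle\cdots\rangle_{\rm cm},\qquad \langle p^{-2}\rangle_{\rm cm}=\frac4s . \tag{A1}
$$

To obtain (14), note that $\Theta$ is the traceless part of $\sqrt{3/2}\,(s/2)\,\Gamma(\mathbf n\mathbf n-\tfrac13)\Gamma$, where $\Gamma={\rm diag}(1,1,E/\sqrt s)$. Averaging over $\mathbf n$ gives

$$
\langle\Theta^2\rangle_{\rm cm}=\frac{s^2}{360}\left[11({\rm tr}\,\Gamma^2)^2-3\,{\rm tr}\,\Gamma^4\right]=\frac{19s^2+22sE^2+4E^4}{180}.
$$

Averaging this over $c$ replaces $s$ by $2pk$ and $s^2$ by $16p^2k^2/3$. By (10), the average of $\Theta^2$ itself over $c$ is $(p^4+k^4)/9+40p^2k^2/27$. The sum of the two averages is $\Omega$.

*Proof of Eq. (9).* From (7),

$$
\frac{dH}{dz}=-\int_0^\infty dp\,\frac{dN}{dp}\,\ln\left|1-\frac{p^2}{z^2}\right| . \tag{A2}
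$$

Define a comparison function by $N_\kappa(0)=1$ and $-dN_\kappa/dp=(4/\pi)\kappa^3/(p^2+\kappa^2)^2$. Apply $1-\kappa\partial_\kappa$ to the Poisson integral

$$
\frac2\pi\int_0^\infty\frac{\kappa\,dp}{p^2+\kappa^2}\ln\left|1-\frac{p^2}{z^2}\right|=\ln\left(1+\frac{\kappa^2}{z^2}\right).
$$

This shows that $N_\kappa$ has the transform $H_\kappa(z)=z\ln(1+\kappa^2/z^2)$.

There are positive constants with $N\le e^{-c_1p}$ and $N_\kappa\ge e^{-c_2p/\kappa}$. Hence $N\le N_\kappa$ for large enough $\kappa$.

At $\mu=0$, $\kappa^2=8$ suffices. The ratio of the probability densities $-dN/dp$ and $-dN_\kappa/dp$ is then proportional to $[(1+p^2/8)/\cosh(p/2)]^2$, which decreases. The densities cross once, so again $N\le N_\kappa$.

The kernel defining $H$ is positive for $z>0$, so $H\le H_\kappa$ there. For spacelike $Q$ we have $q=z_++|z_-|$, and concavity of the logarithm gives

$$
\frac{H(z_+)+H(|z_-|)}q\le\ln\left(1+\frac{\kappa^2}{z_+|z_-|}\right).
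$$

Since $H$ is odd and $4z_+|z_-|=|Q^2|$, this is (9).

*Upper bound on $|Z|$.* By (A2), $dH/dz+2\ln|z|$ is continuous at $z=0$. At large $z$, both $zH$ and $-z^2\,dH/dz$ tend to

$$
J=2\int_0^\infty dp\,pN=\mu^2+\frac{\pi^2}3 .
$$

The thermal part of $\operatorname{Re}L$ is minus the mean of $dH/dz$ on $[z_-,z_+]$. It is therefore bounded for $z_+\ge1$ and is $O(1+|\ln z_+|)$ otherwise. For $s/2\le|Q^2|\le s$ and $\Lambda\ge1$ it follows that

$$
|Z|\le\ell+\frac{2m^2}s+{\rm const}\times(1+|\ln s|)+\left|\ln\left|1-\frac s{4\Lambda^2}\right|\right| . \tag{A3}
$$

The last term is bounded for $s<2\Lambda^2$. For $s>2\Lambda^2$ it is square integrable against the thermal weight, and that region contributes an amount exponentially small in $\Lambda$.

*Lower bound on $|Z|$ at fixed cutoff.* Choose $R$ large and $\varepsilon$ small. There are five regions.

1. For $0<Q^2<4\Lambda^2$, $\operatorname{Im}Z=\pi\gamma$, where $\gamma$ is the mean of $1-N$ on $[z_-,z_+]$. Monotonicity gives $\gamma\ge\tfrac12[1-N(\omega/2)]\ge{\rm const}\times\omega/(1+\omega)$.

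2. For $|z_-|\ge R$, the large-$z$ behavior of $H$ shows that $-Q^2\operatorname{Re}Z$ is uniformly close to $4\Lambda^2+m^2-4J=2\pi^2/(GN_c)>0$.

3. For $Q^2>4\Lambda^2$ and $z_-\le R$, we have $|\operatorname{Im}Z|\ge\pi N(R+1)/(1+q)$.

4. For $Q^2<0$, $|z_-|\le R$ and $\omega\ge\varepsilon q$, we have $|\operatorname{Im}Z|\ge\pi\varepsilon N(R+1)/(1+q)$.

5. For $Q^2<0$, $|z_-|\le R$ and $\omega\le\varepsilon q$, the momentum $q$ is bounded. With the continuous function $\tilde H(z)=H(z)/z+2\ln z$,
$$
\operatorname{Re}L=\ln(\Lambda^2+z_+|z_-|)+\frac\omega q\ln\frac{q+\omega}{q-\omega}-\frac{z_+\tilde H(z_+)+|z_-|\tilde H(|z_-|)}q .
$$
This is continuous in $(\omega/q,\,q)$, including at $q=0$. Also $\operatorname{Re}Z\ge\operatorname{Re}L+m^2/q^2$. By (8) and compactness, $\operatorname{Re}Z$ has a positive lower bound when $\varepsilon$ is small.

Every channel has $q\le2E$, and the $s$ channel has $\omega=E$. Therefore $1/|Z|\le{\rm const}\times(1+E)^3/E$. By continuity in $T$ and $\mu$, one constant serves for all states with $m^2\ge0$ near a stable critical point.

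*Proof of Eq. (22).* In the $t$ and $u$ channels, (9) gives $\ell/|Z|\le{\rm const}\times(1+|Q^2|)$ uniformly for large $\Lambda$. Dominated convergence then replaces $\ell^2/|Z|^2$ by 1.

In the $s$ channel, write $\operatorname{Re}Z=\ell-m^2/s+r$, where

$$
r=\ln\left|1-\frac s{4\Lambda^2}\right|-\ln s-\frac{H(z_+)-H(z_-)}q .
$$

For $s>4\Lambda^2$ we have $s|Z|\ge4\Lambda^2-4\sup_zz^2|dH/dz|$, so this region is negligible.

For $2m^2/\ell<s<4\Lambda^2$ we have $\ell/2\le|Z|+|r|$, and so $\ell/|Z|\le2+2|r|/(\pi\gamma)$. The part with $s>2\Lambda^2$ is negligible, as in (A3). On the rest, dominated convergence again replaces $\ell^2/|Z|^2$ by 1.

For $s<2m^2/\ell$, change variables to $\xi=m^2/s+\ln s-\ell$. For $\ell\ge4$,

$$
\ell^2\left|\frac{ds}{d\xi}\right|=\frac{\ell^2s^2}{m^2-s}\le8m^2 .
$$

At fixed $\xi$ this factor tends to $m^2$ while $s\to0$, and $|Z|^2\to[\xi+H(E)/E]^2+\pi^2\gamma^2$. Moreover $|Z|^{-2}\le{\rm const}\times(1+|\ln E|)^2/[\gamma^2(1+\xi^2)]$. This is integrable against the remaining weight, which is $O(E^5e^{-E})$. The $\xi$ integral therefore adds $m^2\delta(s)/\gamma$ to $\ell^2/|Z_s|^2$, with the full weight of the delta function at $s=0^+$.

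Finally, $\langle[1-f_+(p)][1-f_-(k)]\rangle_{\rm cm}=\gamma/(1-e^{-E})$. The average of $W|\phi-\phi'|^2$ over both spheres is thus

$$
\frac{2\gamma}{1-e^{-E}}\,\min_\varphi\left\langle f_+(p)f_-(k)\,|\phi-\varphi|^2\right\rangle_{\rm cm}.
$$

The factor $\gamma$ cancels. At $s=0$ all momenta are parallel, so $\phi=(p^2+k^2)I_p$. Using (A1) and summing over the two orderings of the species gives the second term of (22).

## B Tree-Level Integrals

Choose $A_0=(I_p-4X+3I_k)/p$ and $\mathbf A=2\sigma(\hat{\mathbf p}-\hat{\mathbf k})/p$. Equation (17) gives

$$
j[A]=I_p+(4-3c)I_k+(2c-4)X+\frac kp\,\tau_1,\qquad \tau_1=\tfrac32(1+c)(I_p+I_k)-(2+4c)X .
$$

Adding the same expression with $\mathbf p\leftrightarrow\mathbf k$ gives a tensor with zero mean on every sphere:

$$
\tau=\tau_0+\Big(\frac pk+\frac kp\Big)\tau_1,\qquad\tau_0=(5-3c)(I_p+I_k)+(4c-8)X .
$$

We take $j=s^2h(E)\,\tau$, where, with $x=e^{-E}$,

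$$
h=\frac{d^4g}{dE^4}=\frac{x\,(1-26x+66x^2-26x^3+x^4)}{(1+x)^6}.
$$

By (10), the averages over $c$ of $v^2\tau_1\cdot I_p$ and $v^2\tau_0\cdot I_p$ are $0$ and $88/5$. Also $\int_0^\infty dk\,k^3h(p+k)=6g(p)$. These give the first relation in (27).

For the second relation, Jensen's inequality and (A1) give

$$
\frac1B\le\left\langle(1+e^{-p})^2\right\rangle_{\rm cm}\le1+9e^{-2}\langle p^{-2}\rangle_{\rm cm}<1+\frac5s .
$$

The required contractions are

$$
\begin{aligned}
\tau_0^2&=31c^4-154c^3+288c^2-238c+73,\\
2\tau_0\cdot\tau_1&=-35c^4+102c^3-60c^2-46c+39,\\
4\tau_1^2&=43c^4-26c^3-56c^2+18c+21 .
\end{aligned}
$$

We drop the denominator of $h$ and average over $c$. This gives

$$
U\le\frac{16}3\left(\frac{1828}5U_{33}-\frac{16}5U_{24}+\frac{148}{35}U_{15}\right)+10\left(\frac{1452}5U_{22}+\frac{208}{15}U_{13}+\frac{76}{15}U_{04}\right),
$$

where

$$
U_{ij}=i!\,j!\sum_{n=1}^9e_n\left[n^{-i-1}+(n+1)^{-i-1}\right]\left[n^{-j-1}+(n+1)^{-j-1}\right].
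$$

The numbers $e_n=(1,-52,808,-3484,5710,-3484,808,-52,1)$ are the coefficients of the squared quartic in $h$. The six finite sums are

$$
U_{33}=35.026,\quad U_{24}=47.993,\quad U_{15}=131.45,\quad U_{22}=3.7104,\quad U_{13}=5.8391,\quad U_{04}=27.284 .
$$

Hence $U<83420$.
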